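\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\hph}{\hat\phi}
\newcommand{\hps}{\hat\psi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Non-resistive MHD near Couette flow]{A short proof of current inflation in viscous, non-resistive magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

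\begin{abstract}
Dolce, Knobel and Zillinger showed that, for the two-dimensional viscous, non-resistive MHD equations, Gevrey perturbations of size $\eps$ of Couette flow and a constant magnetic field stay small for times of order $\eps^{-2/3}$, while the current can grow like $\eps t^2$. We give a short, self-contained proof of their theorem. The recursively constructed echo weight is replaced by an explicit bump around the resonant time, which is paid for by the decrease of the Gevrey radius.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study a viscous, perfectly conducting fluid on $\T\times\R$. Its velocity $V$, pressure $\Pi$ and magnetic field $\nabla^\perp\Phi=(-\p_y\Phi,\p_x\Phi)$ obey the magnetohydrodynamics (MHD) equations
\begin{equation}\label{eq:MHD}
\begin{split}
\p_tV+V\cdot\nabla V+\nabla\Pi&=\Delta V+\operatorname{div}(\nabla^\perp\Phi\otimes\nabla^\perp\Phi),\\
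\p_t\Phi+V\cdot\nabla\Phi&=0,\qquad \operatorname{div}V=0.
\end{split}
\end{equation}
Couette flow and a constant magnetic field, $V=(y,0)$ and $\Phi=-y$, form a steady state. As in \cite{DKZ}, the viscosity and the field strength both equal $1$.

We describe perturbations in the frame of the shear, setting
\[
v(t,x,y)=V(t,x+yt,y)-ye_1,\qquad \phi(t,x,y)=\Phi(t,x+yt,y)+y.
\]
Let $\nabla_t=(\p_x,\p_y-t\p_x)$ and $\Delta_t=\nabla_t\cdot\nabla_t$. The vorticity, magnetic field and current of the perturbation are $w=\nabla_t^\perp\cdot v$, $b=\nabla_t^\perp\phi$ and $j=\Delta_t\phi$. We write $f_0$ for the $x$-average of $f$ and $f_{\neq}=f-f_0$. Then $v=v_0^xe_1+\nabla_t^\perp\psi_{\neq}$ with $\Delta_t\psi_{\neq}=w_{\neq}$, and \eqref{eq:MHD} becomes
\begin{equation}\label{eq:NL}
\begin{split}
\p_tw&=\Delta_tw+\p_xj+b\cdot\nabla_tj-v\cdot\nabla_tw,\\
\p_t\phi&=\p_x\psi_{\neq}-v\cdot\nabla_t\phi,\\
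\p_tv_0^x&=\p_y^2v_0^x+(b\cdot\nabla_tb^x-v\cdot\nabla_tv^x)_0.
\end{split}
\end{equation}
The main theorem of Dolce, Knobel and Zillinger \cite[Theorem 1]{DKZ} is phrased in terms of the good unknown and the Gevrey norm
\[
G=\psi_{\neq}+\p_x\Delta_t^{-1}\phi_{\neq},\qquad
\|f\|_{\cG^{s,\lambda}}^2=\sum_{k\in\Z}\int_\R e^{2\lambda(|k|+|\eta|)^s}|\hat f(k,\eta)|^2\,d\eta .
\]
We prove it in the following form, where the threshold for $\eps$ is $\epsilon_0=\delta$.

\begin{thm}\label{thm:main}
Let $\frac13<s\le1$ and $\lambda_2>0$. There are $\lambda_1>\lambda_2$, $\delta_0\in(0,1)$ and $K,k_0\ge1$, depending only on $s$ and $\lambda_2$, with the following properties. If $0<\eps\le\delta\le\delta_0$ and
\[
\|v^x_{0,in}\|_{\cG^{s,\lambda_1}}+\|\phi_{in}\|_{\cG^{s,\lambda_1}}+\|G_{in}\|_{\cG^{s,\lambda_1}}\le\eps,
\]
then \eqref{eq:NL} has a unique solution with $(v,\phi)\in L^\infty_t(H^3\times H^4)$ for $0\le t^{3/2}\le\delta\eps^{-1}$, and
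\begin{equation}\label{eq:stab}
\|\jb{\p_y}^{-1}v_0^x(t)\|_{\cG^{s,\lambda_2}}+\|\phi(t)\|_{\cG^{s,\lambda_2}}+\|G(t)\|_{\cG^{s,\lambda_2}}\lesssim\eps .
\end{equation}
Let $\chi=\mathbf 1_{|k|\ge k_0}$ and $c\in(0,1]$. If in addition
\begin{equation}\label{eq:hyp}
\|\chi\phi_{in}\|_{H^{-2}}\ge\max\big(K\delta\eps,\ \|\chi\p_xG_{in}\|_{H^{-2}},\ c\|\phi_{in}\|_{H^{-2}}\big),
\end{equation}
then on the same time interval
\begin{equation}\label{eq:inst}
\min\big(\|j(t)\|_{L^2},\jb t\|b(t)\|_{L^2}\big)\gtrsim\jb t^2\|\chi\phi_{in}\|_{H^{-2}}\ge c\jb t^2\|\phi_{in}\|_{H^{-2}}.
\end{equation}
In particular, $\|j(t)\|_{L^2}\gtrsim\delta^3\eps^{-1/3}$ at $t=\delta\eps^{-2/3}$.
\end{thm}

Some comments on the proof and on earlier work are in order.
\begin{itemize}
\item The only earlier proof we know is that of \cite{DKZ}. It follows the method of Bedrossian and Masmoudi \cite{BM} and adapts a weight of Masmoudi, Said-Houari and Zhao \cite{MSZ}. That weight is built recursively over a sequence of critical time intervals. It requires commutator estimates of its own, and the main nonlinear term is split according to which frequencies lie in which intervals.
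\item Our main simplification is to replace this construction by the one-line formula \eqref{eq:r}. We lower the weight of a mode while it is resonant and restore it before the next resonance, so there is no cumulative loss to keep track of. We never need a cancellation in a commutator with this factor.
\item We use one energy, for $\psi$ and $\phi$, which includes the $x$-average. No equation for $G$ is needed, and there are only three nonlinear terms to estimate. The growth of the current follows from a scalar differential equation for each mode.
\item Several ideas are borrowed. The time scale, the echo mechanism of Section \ref{sec:res} and the reduction of \eqref{eq:inst} to a lower bound in $H^{-2}$ are from \cite{DKZ}. Giving the resonant mode a different weight from its neighbours goes back to \cite{BM}. Paying for an echo with the Gevrey radius lost between resonances is familiar from Landau damping \cite{MV,BMM,GNR}, where it is used in Volterra estimates. Arctangent multipliers appear in \cite{Zil,BGM}. Our multiplier $M$ is a variant of their sum over neighbouring modes introduced by Wei and Zhang \cite{WZ}, and plays the role of the weight $m$ of \cite{DKZ}.
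\item Other dissipation regimes near the same steady state are treated in \cite{Dol,Kno1} (viscous and resistive), \cite{ZZ} (resistive only) and \cite{Kno2} (ideal).
\item A small change of the weight gives the theorem also at $s=\frac13$, which is not covered in \cite{DKZ}. See Remark \ref{rem:end}.
\end{itemize}

The article is organized as follows.
\begin{itemize}
\item Section \ref{sec:lin} introduces the unknowns and treats the linear terms.
\item Section \ref{sec:res} motivates the weight. It is not used in the proofs.
\item Section \ref{sec:stab} proves \eqref{eq:stab}, using two elementary lemmas on the weights that are proved in Appendix \ref{app}.
\item Section \ref{sec:inst} proves \eqref{eq:inst}.
\end{itemize}

\section{Linear Estimates and Choice of Unknowns}\label{sec:lin}

Frequencies in $\Z\times\R$ are denoted by
\[
X=(k,\eta),\quad Y=(l,\xi),\quad Z=(n,\zeta),\qquad\text{always with } X=Y+Z.
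\]
Integrals over frequencies include the sum over $\Z$, and $\|\cdot\|$ is the norm of $L^2(\Z\times\R)$. We normalize the Fourier transform so that $\widehat{fg}=\hat f*\hat g$. We put $\jb X=1+|X|$ and $\jb t=1+t$. Implicit constants depend only on $s$ and $\lambda_2$.

The symbol of $\nabla_t$ is $iX_t$, where $X_t=(k,\eta-kt)$. Let
\[
p=|X_t|^2,\qquad \omega(X)=\max(1,|X_t|),\qquad \sigma(X)=\frac{|k|}{|X_t|}\quad(\sigma=0\text{ if }k=0).
\]
Since $|X_t|\ge1$ for $k\ne0$ and $X_t=X$ for $k=0$, the triangle inequality gives
\begin{equation}\label{eq:elem}
|X_t|\le\jb t|X|,\qquad |X|\le(1+t\sigma(X))|X_t|,\qquad |\eta|+t|k|\le3\jb X|X_t| .
\end{equation}
The product $Y\wedge Z=l\zeta-\xi n$ is invariant under the shear, so that
\[
Y\wedge Z=X\wedge Z=Y\wedge X=X_t\wedge Z_t=Y_t\wedge X_t .
\]

Define $\hps$ for all $X\ne0$, including $k=0$, by $\hat v=iX_t^\perp\hps$. Then $\hat w=-p\hps$. After symmetrizing the nonlinearity of the vorticity equation in $Y$ and $Z$, the system \eqref{eq:NL} reads
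\begin{equation}\label{eq:F}
\p_t\hps=-\Big(p+\frac{\dot p}{p}\Big)\hps+ik\hph+N_1,\qquad \p_t\hph=ik\hps+N_2,
\end{equation}
where
\begin{align*}
N_1(X)&=\int Q\,\big(\hph(Y)\hph(Z)-\hps(Y)\hps(Z)\big)\,dZ,
\qquad Q=\frac{(Y\wedge Z)(|Y_t|^2-|Z_t|^2)}{2|X_t|^2},\\
N_2(X)&=\int(Z\wedge Y)\,\hph(Y)\hps(Z)\,dZ .
\end{align*}
For $k=0$, the first equation multiplied by $-i\eta$ is the equation for $v_0^x$. From $|Y_t|^2-|Z_t|^2=X_t\cdot(Y_t-Z_t)$ and $|Y\wedge Z|\le|X_t|\min(|Y_t|,|Z_t|)$ we obtain
\begin{equation}\label{eq:Q}
|Q|\le\frac{|Y\wedge Z|\,(|Y_t|+|Z_t|)}{2|X_t|}\le|Y_t||Z_t| .
\end{equation}

The function $\hps$ may be singular at $X=0$. We therefore use the unknown
\[
u=\varrho\,\hps,\qquad \varrho=\min(1,|X|)=\frac{|X_t|}{\omega(X)} .
\]
Thus $u=\hps$ for $k\neq0$, while $|u|=|\hat v_0^x|/\max(1,|\eta|)$ for $k=0$. Moreover,
\begin{equation}\label{eq:u}
|X_t||\hps|=\omega|u|,\qquad |X||\hps|\le\jb X|u|,\qquad |\hat G-u|\le|\hph|\quad\text{for }k\ne0 .
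\end{equation}

\begin{lemma}\label{lem:lin}
For solutions of \eqref{eq:F} and every $X\ne0$,
\[
\tfrac12\p_t\big(|u|^2+|\hph|^2\big)+\tfrac14|X_t|^2|u|^2\le\operatorname{Re}\big(\varrho N_1\overline u+N_2\overline{\hph}\big).
\]
\end{lemma}
\begin{proof}
The coupling terms vanish for $k=0$ and cancel for $k\ne0$. For $k=0$ we have $\dot p=0$. For $k\neq0$,
\[
p^2\ge k^4+2k^2(\eta-kt)^2\ge2\sqrt2\,|k|^3|\eta-kt|\ge\sqrt2\,|\dot p| .
\]
In both cases $p+\dot p/p\ge p/4$.
\end{proof}

\section{Nonlinear Resonances and the Choice of Weight}\label{sec:res}

We recall the echo described in \cite[Section 3]{DKZ}. Suppose that the low-frequency part of $\phi$ is $\eps\cos x$, and let $\eta\gg k\ge1$. For a time of order one around $t=\eta/k$, the kernel $Q$ couples $\hph(k+1,\eta)$ to $\hps(k,\eta)$ with strength $\eps t^2$. The viscosity is then only of size $k^2$, so
\[
|\hps(k,\eta)|\approx\frac{\eps t^2}{k^2}\,|\hph(k+1,\eta)| .
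\]
Through the term $ik\hps$, the mode $\hph(k,\eta)$ receives $\eps t^2/k$ times its neighbour. If $\eps t^{3/2}\le1$, this factor is at most $\sqrt t/k$.

We therefore divide the weight of the resonant mode by $\sqrt t/k$ whenever $k<\sqrt t$. The next resonance comes about $t/k$ later. Restoring the weight gradually during this time makes it grow at the rate
\[
\frac kt\log\frac{\sqrt t}k\lesssim\frac{(kt)^{1/3}}t\approx\frac{\eta^{1/3}}t .
\]
On the other hand, a Gevrey radius with $-\dot\lambda\approx t^{-1-\gamma}$ makes the weight decay at the rate $\eta^st^{-1-\gamma}$. As $\eta\gtrsim t$, the decay compensates for the growth when $0<\gamma\le s-\frac13$.

\section{Nonlinear Stability: Energy Functional and Bootstrap}\label{sec:stab}

We use the multiplier
\begin{equation}\label{eq:A}
A(t,X)=\jb X^8\,e^{\lambda(t)\jb X^s}\,\frac{e^{-M(t,X)}}{r(t,X)} .
\end{equation}
The functions $\lambda$, $M$, $r$ and the constant $\lambda_1$ are defined in Section \ref{sec:w}. There we also show that $A$ is locally Lipschitz in $t$ and that, with $\mu=\sqrt{\p_tM}$,
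\begin{gather}
\jb X^7e^{\lambda_2(|k|+|\eta|)^s}\lesssim A\lesssim e^{\lambda_1(|k|+|\eta|)^s},\label{eq:size}\\
-\p_t\log A\ge\mu^2+\jb t^{-3/2}\jb X^s .\label{eq:mono}
\end{gather}
With $U=A|u|$ and $F=A|\hph|$, the energy and the dissipation are
\[
\cE=\|U\|^2+\|F\|^2,\qquad
\cD=\big\||X_t|U\big\|^2+\|\mu F\|^2+\jb t^{-3/2}\big\|\jb X^{s/2}F\big\|^2 .
\]

To justify all computations, we first multiply the initial data, $N_1$ and $N_2$ by $\mathbf 1_{|X|\le\kappa}$. By \eqref{eq:Q} and \eqref{eq:u}, this turns \eqref{eq:F} into an ordinary differential equation for $(u,\hph)$ in $L^2(\{|X|\le\kappa\})$, with bounded linear and quadratic terms. It preserves the symmetry $f(-X)=\overline{f(X)}$. The next two statements concern its solutions, and no constant depends on $\kappa$.

\begin{lemma}\label{lem:en}
We have $\frac12\dot\cE+\frac14\cD\le NL_v+NL_{\phi\to v}+NL_{v\to\phi}$, where
\begin{align*}
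NL_v&=\iint|Q|\,A(X)\,U(X)\,|\hps(Y)|\,|\hps(Z)|\,dYdZ,\\
NL_{\phi\to v}&=\iint\varrho(X)|Q|\,A(X)\,U(X)\,|\hph(Y)|\,|\hph(Z)|\,dYdZ,\\
NL_{v\to\phi}&=\iint|Y\wedge Z|\,|A(X)-A(Y)|\,F(X)\,|\hph(Y)|\,|\hps(Z)|\,dYdZ .
\end{align*}
\end{lemma}
\begin{proof}
Multiply Lemma \ref{lem:lin} by $A^2$, integrate, and use \eqref{eq:mono}. The cutoff equals $1$ on the support of $u$ and $\hph$. In the contribution of $N_2$ we subtract
\[
\operatorname{Re}\iint(Z\wedge Y)\,\hps(Z)\,(A\hph)(Y)\,\overline{(A\hph)(X)}\,dYdZ ,
\]
which vanishes because $v\cdot\nabla_t$ is antisymmetric.
\end{proof}

\begin{prop}\label{prop:NL}
Let $\cS=\cD+\jb t^{-1}\cE$. For all $t\ge0$,
\[
NL_v+NL_{\phi\to v}+NL_{v\to\phi}\le C_1\jb t^{3/2}\sqrt\cE\,\cS .
\]
\end{prop}

We prove the proposition in Section \ref{sec:NL} and first deduce the stability statement.

\begin{proof}[Proof of stability in Theorem \ref{thm:main}]
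By \eqref{eq:u} and \eqref{eq:size}, $\cE(0)\le C_0^2\eps^2$ for some $C_0$. Let $T=(\delta/\eps)^{2/3}$. Then $T\ge1$, so $\eps\jb T^{3/2}\le3\delta$. Choose $\delta_0\in(0,1)$ with $24C_0C_1\delta_0\le1$.

As long as $t\le T$ and $\cE\le4C_0^2\eps^2$, we have $C_1\jb t^{3/2}\sqrt\cE\le\frac14$. Lemma \ref{lem:en} and Proposition \ref{prop:NL} then give $\dot\cE\le4C_0C_1\eps\jb t^{1/2}\cE$, whence
\begin{equation}\label{eq:Ebd}
\cE(t)\le e^{8C_0C_1\delta}\,\cE(0)\le2C_0^2\eps^2 .
\end{equation}
By continuity, the truncated solution exists and satisfies \eqref{eq:Ebd} on all of $[0,T]$.

Now let $\kappa\to\infty$. By \eqref{eq:Ebd} and the equations, $(v,\phi)$ and their time derivatives are bounded in $L^\infty([0,T];H^m)$ for every $m$, uniformly in $\kappa$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly with all spatial derivatives, and weakly in $H^m$ at each time. The limit solves \eqref{eq:NL} and satisfies \eqref{eq:Ebd} by lower semicontinuity. In view of \eqref{eq:u} and \eqref{eq:size}, this gives \eqref{eq:stab}.

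For uniqueness, let $(v',b')$ be the difference of two solutions. The usual $L^2$ estimate gives
\[
\tfrac d{dt}\|(v',b')\|_{L^2}^2\lesssim\big(1+\|\nabla_t(v,b)\|_{L^\infty}\big)\|(v',b')\|_{L^2}^2,
\]
and Gronwall's inequality applies.
\end{proof}

\subsection{Weights}\label{sec:w}

The Gevrey radius is
\[
\lambda(t)=2\lambda_2+\frac{100}\gamma\jb t^{-\gamma},\qquad \gamma=\frac12\Big(s-\frac13\Big)\in\Big(0,\frac13\Big],
\]
and we set $\lambda_1=\lambda(0)+1$.

Let $\beta(z)=\min\big(1,(2-4|z|)_+\big)$. This function equals $1$ for $|z|\le\frac14$, vanishes for $|z|\ge\frac12$, and satisfies $|\beta'|\le4$. The echo weight is
\begin{equation}\label{eq:r}
r(t,X)=\Big(\frac{\sqrt t}{|k|}\Big)^{\beta(k-\eta/t)}\quad\text{if }0<|k|<\sqrt t,\qquad r(t,X)=1\quad\text{otherwise}.
\end{equation}
Finally, the bounded multiplier $M$ is defined by
\[
M(t,X)=\sum_{m\in\Z}\frac{\theta(t,k+m,\eta)}{(1+|m|)^3},\qquad \theta(t,X)=\int_0^t\sigma(\tau,X)^2\,d\tau .
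\]
We usually omit the argument $t$.

\begin{lemma}\label{lem:r}
The weight $r$ has the following properties.
\begin{itemize}
\item[i)] $1\le r(X)\lesssim\min(\jb t^{1/2},\jb X)$.
\item[ii)] If $k\ne0$, then $r(X)\,\omega(X)\gtrsim\jb t^{1/2}$.
\item[iii)] $\p_t\log r(X)\ge-72\jb t^{-1-\gamma}\jb X^s$ for almost every $t$.
\item[iv)] If $r(Y)>1$, then for every $Z$
\[
|Z_t|\lesssim\jb Z\,\omega(Y+Z),\qquad r(Y)\,|Y\wedge Z|\lesssim\jb t^{1/2}\jb Z|Z_t| .
\]
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:M}
We have $0\le\theta\le\pi$, and hence $0\le M\lesssim1$. Moreover,
\begin{itemize}
\item[i)] $\sigma(X)\le\jb Z^3\mu(Y)$,
\item[ii)] $|Y\wedge Z|\,|M(X)-M(Y)|\lesssim|Z|\jb Z+|Z_t|^2$.
\end{itemize}
\end{lemma}

Both lemmas are proved in Appendix \ref{app}. Lemma \ref{lem:r} i) and the boundedness of $M$ give \eqref{eq:size}. Lemma \ref{lem:r} iii) gives \eqref{eq:mono}, since $-\dot\lambda=100\jb t^{-1-\gamma}$ and $\gamma\le\frac12$. Using also $\jb X^s\le\jb Y^s+\jb Z^s$ and $r(Z)\lesssim\jb Z$, we obtain the product estimate
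\begin{equation}\label{eq:prod}
\frac{A(X)}{A(Y)A(Z)}\lesssim\jb Z^{-7}\,\frac{r(Y)}{r(X)}\lesssim\jb Z^{-7}\jb t^{1/2}\qquad\text{if }|Z|\le2|Y| .
\end{equation}

\subsection{Nonlinear estimates}\label{sec:NL}

We now prove Proposition \ref{prop:NL}. Since $\jb Z^{-2}\in L^2(\Z\times\R)$, the inequalities of Young and Cauchy--Schwarz give, for $f,g,h\ge0$,
\begin{equation}\label{eq:young}
\iint\jb Z^{-2}f(X)g(Y)h(Z)\,dYdZ\lesssim\|f\|\,\|g\|\,\|h\| .
\end{equation}
Each term is reduced to \eqref{eq:young} by a pointwise bound on its kernel. We then conclude with
\begin{equation}\label{eq:S}
\cD\le\cS,\qquad \cE\le\jb t\cS,\qquad \|\omega U\|^2\le\cE+\cD\le\jb t\cS .
\end{equation}

\subsubsection{Bound on $NL_v$}
By symmetry we may assume $|Z|\le|Y|$. By \eqref{eq:Q}, \eqref{eq:u} and \eqref{eq:prod},
\[
NL_v\lesssim\jb t^{1/2}\iint\jb Z^{-7}\,U(X)\,(\omega U)(Y)\,(\omega U)(Z)\lesssim\jb t^{1/2}\sqrt\cE\,\|\omega U\|^2\le\jb t^{3/2}\sqrt\cE\,\cS .
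\]

\subsubsection{Bound on $NL_{\phi\to v}$}
This term contains the echo. Again we may assume $|Z|\le|Y|$. By \eqref{eq:Q}, $|Y\wedge Z|\le|X||Z|$ and \eqref{eq:elem},
\[
\varrho(X)|Q|\le|Z|\,|X_t|\,(1+t\sigma(X))\,\frac{|Y_t|+|Z_t|}{\omega(X)} .
\]
We claim that
\[
r(Y)\,(|Y_t|+|Z_t|)\lesssim\jb Z\big(\jb t^{1/2}\omega(X)+\jb t\big).
\]
Indeed, $|Y_t|\le\omega(X)+|Z_t|$. If $r(Y)=1$, we use $|Z_t|\le\jb t|Z|$. If $r(Y)>1$, we use $r(Y)\lesssim\jb t^{1/2}$ and the first bound of Lemma \ref{lem:r} iv).

Combining these two estimates with \eqref{eq:prod} and $r(X)\ge1$ yields
\[
\varrho(X)|Q|\frac{A(X)}{A(Y)A(Z)}\lesssim\jb Z^{-5}|X_t|\,(1+t\sigma(X))\Big(\jb t^{1/2}+\frac{\jb t}{r(X)\omega(X)}\Big).
\]
If $k\ne0$, the last factor is $\lesssim\jb t^{1/2}$ by Lemma \ref{lem:r} ii). If $k=0$, it is $\lesssim\jb t$ and $\sigma(X)=0$. In either case Lemma \ref{lem:M} i) bounds the right-hand side by a multiple of
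\[
\jb Z^{-2}|X_t|\big(\jb t+\jb t^{3/2}\mu(Y)\big).
\]
Therefore
\[
NL_{\phi\to v}\lesssim\sqrt\cE\,\big\||X_t|U\big\|\big(\jb t\sqrt\cE+\jb t^{3/2}\|\mu F\|\big)\lesssim\jb t^{3/2}\sqrt\cE\,\cS .
\]

\subsubsection{Bound on $NL_{v\to\phi}$}
We write $NL_{v\to\phi}=\mathcal R+\mathcal T$. The reaction part $\mathcal R$ is the integral over $|Y|\le2|Z|$, and the transport part $\mathcal T$ is the integral over $|Y|>2|Z|$.

\medskip\noindent$\bullet$ \emph{Reaction.} By \eqref{eq:prod} with $Y$ and $Z$ exchanged, and by $A(Z)\gtrsim\jb Z^7\gtrsim\jb Y^7$,
\[
\frac{|A(X)-A(Y)|}{A(Y)A(Z)}\lesssim\jb Y^{-7}\jb t^{1/2}.
\]
Next, $|Z|\le(1+t\sigma(Z))|Z_t|$, and $u(Z)=\hps(Z)$ whenever $\sigma(Z)\ne0$. Hence
\[
|Y\wedge Z|\,|\hps(Z)|\le|Y|\big(\omega(Z)+t\sigma(Z)|Z_t|\big)|u(Z)| .
\]
Lemma \ref{lem:M} i), applied to $Z=X+(-Y)$, gives $\sigma(Z)\le\jb Y^3\mu(X)$. Thus
\begin{align*}
\mathcal R&\lesssim\jb t^{1/2}\iint\jb Y^{-3}\big(\omega(Z)+t\mu(X)|Z_t|\big)F(X)F(Y)U(Z)\\
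&\lesssim\sqrt\cE\,\big(\jb t^{1/2}\sqrt\cE\,\|\omega U\|+\jb t^{3/2}\cD\big)\lesssim\jb t^{3/2}\sqrt\cE\,\cS .
\end{align*}

\noindent$\bullet$ \emph{Transport.} Here $\jb X\approx\jb Y$. Let $a=\log A(X)-\log A(Y)$. Then
\[
|A(X)-A(Y)|\le\min(1,|a|)\,\big(A(X)+A(Y)\big),
\]
so \eqref{eq:prod} and $A(Z)\gtrsim\jb Z^7$ give
\begin{equation}\label{eq:comm}
\frac{|A(X)-A(Y)|}{A(Y)A(Z)}\lesssim\jb Z^{-7}\,r(Y)\min(1,|a|).
\end{equation}
We distinguish two cases.

Suppose that $r(X)>1$ or $r(Y)>1$. We apply the second bound of Lemma \ref{lem:r} iv) at whichever of $X$ and $Y$ has the larger value of $r$. Since $X\wedge Z=Y\wedge Z$, this and \eqref{eq:u} give
\[
r(Y)\,|Y\wedge Z|\,|\hps(Z)|\lesssim\jb t^{1/2}\jb Z\,\omega(Z)\,|u(Z)| .
\]

Suppose that $r(X)=r(Y)=1$. The mean value theorem gives
\[
|a|\lesssim|Z|\jb Y^{s-1}+|M(X)-M(Y)| .
\]
By Lemma \ref{lem:M} ii), \eqref{eq:u} and $\omega(Z)\le\jb t\jb Z$, it follows that
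\begin{align*}
|a|\,|Y\wedge Z|\,|\hps(Z)|&\lesssim\big(|Z|\jb Z\jb Y^s+|Z_t|^2\big)|\hps(Z)|\\
&\lesssim\jb Z^2\big(\jb Y^s+\jb t|Z_t|\big)|u(Z)| .
\end{align*}

We combine both cases with \eqref{eq:comm} and $\omega(Z)\le1+|Z_t|$ to conclude that
\begin{align*}
\mathcal T&\lesssim\iint\jb Z^{-5}\big(\jb X^{s/2}\jb Y^{s/2}+\jb t|Z_t|+\jb t^{1/2}\big)F(X)F(Y)U(Z)\\
&\lesssim\sqrt\cE\,\big(\jb t^{3/2}\cD+\jb t\sqrt{\cD\cE}+\jb t^{1/2}\cE\big)\lesssim\jb t^{3/2}\sqrt\cE\,\cS .
\end{align*}
This proves Proposition \ref{prop:NL}.\qed

\section{Nonlinear Instability: Growth of the Current}\label{sec:inst}

For $k\ne0$, \eqref{eq:elem} gives $|X_t|\gtrsim\jb t/\jb X$. Hence
\[
\|j(t)\|_{L^2}\gtrsim\jb t^2\|\chi\phi(t)\|_{H^{-2}},\qquad \|b(t)\|_{L^2}\gtrsim\jb t\|\chi\phi(t)\|_{H^{-2}},
\]
and \eqref{eq:inst} follows from the next lemma. The last assertion of Theorem \ref{thm:main} then follows from $\|\chi\phi_{in}\|_{H^{-2}}\ge K\delta\eps$, because $\delta\eps^{-2/3}\le T=(\delta/\eps)^{2/3}$.

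\begin{lemma}\label{lem:low}
If $k_0$ and $K$ are large enough, independently of $\delta$ and $\eps$, and \eqref{eq:hyp} holds, then $\|\chi\phi(t)\|_{H^{-2}}\ge\frac12e^{-\pi}\|\chi\phi_{in}\|_{H^{-2}}$ for $0\le t\le T$.
\end{lemma}

\begin{proof}
Fix $X$ with $k\ne0$, and set
\[
I=2|\hph_{in}|+|\hat G_{in}|,\qquad \mathcal N=\int_0^T\big(|N_1|+|N_2|\big)\,dt .
\]
Lemma \ref{lem:lin} and \eqref{eq:u} give $|\hps(t)|\le I+\mathcal N$. By \eqref{eq:F}, the function $h=\hph+ikp^{-1}\hps$ satisfies
\[
\p_th+\sigma^2h=\frac{ik(k^2-2\dot p)}{p^2}\,\hps+\frac{ik}pN_1+N_2 .
\]
Since $k^2\le p$ and $|\dot p|\le p$, the coefficient of $\hps$ has modulus at most $3\sigma^2/|k|$. Also $|h-\hph|\le|\hps|/|k|$. We integrate with the factor $e^\theta$, recalling that $\theta=\int_0^t\sigma^2\le\pi$. This gives
\begin{equation}\label{eq:mode}
\big|e^{\theta(t)}\hph(t)-\hph_{in}\big|\le C\Big(\frac I{|k|}+\mathcal N\Big)
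\end{equation}
with an absolute constant $C$.

It remains to bound $\mathcal N$. For $k\ne0$, the definition of $Q$ and \eqref{eq:elem} give
\[
|Q|\lesssim\jb X^2\,|Y||Z|\,\jb Y^2\jb Z^2,
\]
uniformly in time. By \eqref{eq:u}, we therefore have $\jb X^{-2}(|N_1|+|N_2|)\lesssim g*g$ with $g=\jb X^3(|u|+|\hph|)$. By \eqref{eq:size} and \eqref{eq:Ebd}, $\|g*g\|\le\|g\|_{L^1}\|g\|\lesssim\eps^2$. As $\eps\le\delta$, we obtain
\[
\|\chi\jb X^{-2}\mathcal N\|\lesssim T\eps^2=\delta^{2/3}\eps^{4/3}\le\delta\eps .
\]
Now multiply \eqref{eq:mode} by $\chi$ and take $H^{-2}$ norms. Since $\|\chi G_{in}\|_{H^{-2}}\le\|\chi\phi_{in}\|_{H^{-2}}$ by \eqref{eq:hyp}, we find
\[
e^\pi\|\chi\phi(t)\|_{H^{-2}}\ge\Big(1-\frac{3C}{k_0}\Big)\|\chi\phi_{in}\|_{H^{-2}}-C'\delta\eps .
\]
It suffices to take $k_0\ge12C$ and $K\ge4C'$.
\end{proof}

\begin{remark}
Condition \eqref{eq:hyp} is not vacuous. Fix a real $f$ with $\|f\|_{\cG^{s,\lambda_1}}=1$ and $\chi f=f$. The data $\phi_{in}=\eps f$, $G_{in}=0$, $v^x_{0,in}=0$ satisfy it as soon as $K\delta\le\|f\|_{H^{-2}}$.
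\end{remark}

\appendix
\section{Estimates for the Weights}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:r}]
If $r(X)>1$, then by \eqref{eq:r}
\begin{equation}\label{eq:supp}
1\le|k|<\sqrt t,\qquad |\eta-kt|<\tfrac t2,\qquad \tfrac12|k|t\le|\eta|\le\tfrac32|k|t,\qquad r(X)\le\frac{\sqrt t}{|k|}.
\end{equation}

i) This follows from \eqref{eq:supp}, which gives $r\le\sqrt t\le t\le2|\eta|$.

ii) The claim is trivial for $t\le1$, so let $t>1$. If $|\eta-kt|\ge t/4$, then $\omega\ge t/4$. Otherwise $r\ge\sqrt t/|k|$ and $\omega\ge|k|$.

iii) For fixed $X$ with $k\neq0$, the function $\log r=\beta(k-\eta/t)\log_+(\sqrt t/|k|)$ is locally Lipschitz in $t$. Its derivative vanishes at almost every time with $r=1$. Where $r>1$, the second factor increases with $t$, so
\begin{equation}\label{eq:dtr}
-\p_t\log r\le\frac{4|\eta|}{t^2}\log\frac{\sqrt t}{|k|}\le\frac{6|k|}t\log\frac{\sqrt t}{|k|} .
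\end{equation}
By $\log z\le\frac32z^{2/3}$ and \eqref{eq:supp}, this is at most
\[
9\,\frac{(|k|t)^{1/3}}t\le9\,\frac{(|k|t)^s}{t^{1+\gamma}}\le72\,\frac{\jb X^s}{\jb t^{1+\gamma}} .
\]

iv) With $X=Y+Z$ we have $nt=(\xi-lt)+\zeta-(\eta-kt)$ and $|\xi-lt|<t/2$. As $n$ is an integer, it follows that $|n|t\le2(|\zeta|+|X_t|)$. Hence $|Z_t|\le|Z|+|n|t\lesssim\jb Z\omega(X)$. For the second bound, \eqref{eq:supp} at $Y$ and \eqref{eq:elem} give
\[
r(Y)|Y\wedge Z|\le\frac{\sqrt t}{|l|}\big(|l||\zeta|+|\xi||n|\big)\le\frac32\sqrt t\,\big(|\zeta|+t|n|\big)\lesssim\sqrt t\,\jb Z|Z_t| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:M}]
For $k\ne0$ we have $\theta=\arctan(\eta/k)-\arctan(\eta/k-t)$, and for $k=0$ we have $\theta=0$. Thus, for every $X\ne0$, $\theta(X)$ is the angle $\angle(X,X_t)\in[0,\pi]$ between $X$ and $X_t$.

i) We may assume $k\ne0$. Then $|(k,\xi-kt)|\le|X_t|+|\zeta|\le\jb Z|X_t|$, so $\sigma(X)\le\jb Z\sigma(k,\xi)$. The term $m=n$ in the sum for $\mu(Y)^2=\p_tM(Y)$ gives $\sigma(k,\xi)\le(1+|n|)^{3/2}\mu(Y)$.

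ii) Two nonzero vectors $P,P'$ at angle $\alpha\in[0,\pi]$ satisfy
\[
|P\wedge P'|\le\alpha|P||P'|,\qquad |P-P'|^2\ge4|P||P'|\sin^2\tfrac\alpha2\ge\tfrac4{\pi^2}\alpha^2|P||P'| .
\]
Hence $\alpha\,|P\wedge P'|\le3|P-P'|^2$. By the triangle inequality for angles,
\[
|\theta(X)-\theta(Y)|\le\angle(X,Y)+\angle(X_t,Y_t).
\]
Since $Y\wedge Z=Y\wedge X=Y_t\wedge X_t$, we obtain
\[
|Y\wedge Z|\,|\theta(X)-\theta(Y)|\le3\big(|Z|^2+|Z_t|^2\big),
\]
which also holds trivially if $X=0$ or $Y=0$. We apply this to $X'=X+(m,0)$ and $Y'=Y+(m,0)$, whose difference is still $Z$. As $|Y\wedge Z|\le|Y'\wedge Z|+|m||Z|$, we get
\[
|Y\wedge Z|\,|\theta(X')-\theta(Y')|\le3\big(|Z|^2+|Z_t|^2\big)+\pi|m||Z| .
\]
Summing against $(1+|m|)^{-3}$ proves the claim.
\end{proof}

\begin{remark}[The endpoint $s=\frac13$]\label{rem:end}
The assumption $s>\frac13$ was used only to obtain \eqref{eq:mono}. For $s=\frac13$, replace the exponent $\lambda(t)\jb X^s$ in \eqref{eq:A} by $\Lambda(t,\jb X)$, where
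\[
\Lambda(t,z)=\big(2\lambda_2+2\jb t^{-1/2}\big)z^{1/3}+C_2f(t,z),\qquad f(t,z)=\frac{z^{2/3}}{z^{1/3}+\jb t^{1/2}} .
\]
As functions of $z$, $f$ is increasing and $f/z$ is decreasing, and $f\le z^{1/3}$. Hence $\Lambda$ is increasing and subadditive, with $\p_z\Lambda\lesssim z^{-2/3}$. So \eqref{eq:size} holds with $\lambda_1=2\lambda_2+C_2+3$, and \eqref{eq:prod} and the bound on $a$ in the transport term are unchanged. We have $\p_tf\le0$ everywhere. On the set \eqref{eq:supp} we have $\jb X\approx|k|t\le t^{3/2}$, and so
\[
-\p_tf(t,\jb X)\approx\frac{(|k|t)^{2/3}}{t^{3/2}}=\frac{|k|}t\Big(\frac{\sqrt t}{|k|}\Big)^{1/3}\gtrsim\frac{|k|}t\log\frac{\sqrt t}{|k|} .
\]
By \eqref{eq:dtr}, the estimate \eqref{eq:mono} holds if $C_2$ is a large absolute constant. The rest of the proof applies as written, so Theorem \ref{thm:main} also holds for $s=\frac13$.
\end{remark}

\end{document}
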